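# On the arrest of self-focusing and the self-trapping of two pulses with different dispersion in a Kerr planar waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two pulses coupled by cross-phase modulation in a Kerr planar waveguide are studied by rigorous methods. We prove that the collapse of an anomalously dispersive pulse of any energy and any smooth localized shape can be arrested by an unchirped Gaussian pulse with normal dispersion. The second pulse acts as a thin cylindrical lens. This gives the law $|\sigma_2|\asymp\kappa_2\ln\kappa_2$ for the upper edge of the region of uniform arrest, where $\sigma_2$ and $\kappa_2$ are the dispersion and the peak intensity of the second pulse. It also shows that the first pulse splits in the far field. When the second pulse has no dispersion, we prove that nothing collapses if the first is below the Townes energy. We also prove an explicit criterion for permanent self-trapping, and construct a stable set of ground states for every bounded temporal profile of the second pulse.

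## 1 Introduction

A single pulse in a planar Kerr waveguide obeys the nonlinear Schrödinger equation (NSE)

$$i\psi_z+\tfrac{\sigma}{2}\psi_{\tau\tau}+\tfrac12\psi_{\xi\xi}+|\psi|^2\psi=0. \tag{1}$$

Here $z$ is the propagation distance, $\tau$ the local time and $\xi$ the transverse coordinate. For anomalous dispersion, $\sigma>0$, a localized pulse with negative Hamiltonian collapses at a finite distance [2], while a pulse below the Townes energy exists for all $z$ [3] and spreads [4]. For normal dispersion, $\sigma<0$, simulations show splitting, and we know of no global existence theorem for general large data (see [5]).

Pietrzyk [1] coupled one pulse of each kind. Using a Gaussian variational ansatz and simulations, she found three effects.

- The normal pulse can stop the collapse of an anomalous pulse that is slightly above threshold, provided its dispersion lies between a lower and an upper bound. The computed diagrams have $\sigma_1=1$ and peak intensity $\kappa_1\le2.3$, against a variational threshold of $2$.
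- The coupling can split the anomalous pulse.
- A dispersionless second pulse appears to trap the first. The simulations reached only $z=2$, and the question was left open.

The rigorous results on coupled NSEs that we know concern components with dispersion of the same sign. They include collapse thresholds [6], stable standing waves [7] and scattering for defocusing couplings [8]. They do not apply here, since the Hamiltonian is indefinite or degenerate. We know of no earlier proof of the three effects in this system.

We prove the arrest with no restriction on the energy of the anomalous pulse, find the asymptotic law of the upper bound, and settle the self-trapping question.

Several ideas are borrowed. Focusing induced by cross-phase modulation is well known [9]. A large quadratic phase [10], or a strong repulsive harmonic potential [11], prevents collapse of a single pulse. The logarithmic phase below is the one familiar from one-dimensional long-range scattering [12]. We also use the lens transformation [13], the perturbation method for the critical NSE [14], and the concentration-compactness approach to stability [15].

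Section 2 sets out the equations. Section 3 treats the arrest of collapse, Section 4 the splitting, and Section 5 the dispersionless limit. A difference of group velocities is discussed in the appendix.

## 2 Basic equations

The anomalous pulse $u$ and the normal pulse $v$ satisfy [1]

$$iu_z+L_1u+(|u|^2+2|v|^2)u=0,\qquad L_1=\tfrac12(\sigma_1\partial_\tau^2+\partial_\xi^2), \tag{2a}$$

$$iv_z+L_2v+r(|v|^2+2|u|^2)v=0,\qquad L_2=\tfrac12(\sigma_2\partial_\tau^2+\mu\partial_\xi^2). \tag{2b}$$

The numbers $\sigma_1,\mu,r>0$ are fixed, and $\sigma_2\le0$. The data $u_0,v_0$ are Schwartz functions. The Gaussian data of [1] are $u_0=\sqrt{\kappa_1}\,g$ and $v_0=\sqrt{\kappa_2}\,g$, with $g=e^{-(\tau^2+\xi^2)/2}$. We write

$$N=\|u\|_2^2,\qquad K(u)=\tfrac12\iint(\sigma_1|u_\tau|^2+|u_\xi|^2),\qquad E(u)=K(u)-\tfrac12\|u\|_4^4.$$

The energy $N$ is conserved.

### 2.1 Standard estimates

For an interval $I$ of distances, $L^p(I)$ means $L^p(I\times\mathbb R^2)$, and $\|f\|_{S(I)}=\|f\|_{L^\infty_zL^2}+\|f\|_{L^4(I)}$. We use three known facts.

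**(F1)** If $if_z+L_jf=F_1+F_2$ on an interval $I$ starting at $z'$, then [16]

$$\|f\|_{S(I)}\lesssim\|f(z')\|_2+\|F_1\|_{L^1_zL^2}+\|F_2\|_{L^{4/3}(I)}.$$

For $j=2$ this needs $\sigma_2\ne0$. Rescaling $\tau$ shows that the constant is uniform for $|\sigma_2|\ge\sigma_0>0$.

**(F2)** The usual contraction argument based on (F1) [17] applies to (1) with $\sigma=\sigma_1$, and to (2) with $\sigma_2\neq0$. There is a unique maximal solution, and it lies in every $H^k$. It can be continued as long as its $L^4$ norm is finite. If that norm is finite on $[0,\infty)$, the solution is bounded and *scatters*, that is, it approaches a linear solution in $L^2$. If $\varepsilon=\|e^{izL_1}\psi(0)\|_{L^4([0,\infty))}$ is small enough, then $\psi$ is global and $\|\psi-e^{izL_1}\psi(0)\|_{S([0,\infty))}\lesssim\varepsilon^3$.

**(F3)** Let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. The Townes energy is $N_c=\frac12\sqrt{\sigma_1}\|Q\|_2^2\approx5.85\sqrt{\sigma_1}$, and [3]

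$$E(u)\ge\eta K(u),\qquad \eta=1-N/N_c.$$

Equality holds for $\tilde Q=2^{-1/2}Q(\tau/\sqrt{\sigma_1},\xi)$, which has energy $N_c$.

## 3 Catastrophic self-focusing

### 3.1 A single pulse behind a phase screen

Put $\Phi(\xi)=2e^{-\xi^2}$. Let $\psi_\Lambda$ solve (1) with $\sigma=\sigma_1$ and $\psi_\Lambda(0)=e^{i\Lambda\Phi}u_0$.

**Lemma 1.** *As $\Lambda\to\infty$, $\|e^{izL_1}(e^{i\Lambda\Phi}u_0)\|_{L^4(\mathbb R)}\to0$. Hence $\psi_\Lambda$ is global for large $\Lambda$, and $\|\psi_\Lambda\|_{L^4([0,\infty))}\to0$.*

*Proof.* By (F1), linearity and density, we may take $u_0=p(\tau)q(\xi)$. Here $p$ is Schwartz and $q\in C_c^\infty$ is supported in an interval where $\Phi''\ne0$. Let $h=e^{i\Lambda\Phi}q$. Van der Corput's lemma gives $\|\hat h\|_\infty\lesssim\Lambda^{-1/2}$. Interpolation with $L^2$ gives $\|\hat h\|_{5/2}\lesssim\Lambda^{-1/10}$.

The restriction theorem for the parabola [18] states that $h(z)=e^{iz\partial_\xi^2/2}h$ satisfies $\|h(z)\|_{L^5_{z,\xi}}\lesssim\|\hat h\|_{5/2}$. The free evolution of $p$ satisfies $\int|p(z)|^4d\tau\lesssim(1+|z|)^{-1}$. By Hölder's inequality, the fourth power of the norm in question is at most a constant times

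$$\int\frac{\|h(z)\|_2^{2/3}\|h(z)\|_5^{10/3}}{1+|z|}\,dz\lesssim\|h(z)\|_{L^5_{z,\xi}}^{10/3}\lesssim\Lambda^{-1/3}.$$

The second claim follows from (F2). ∎

A weak screen does not prevent collapse. Take $u_0=\sqrt{\kappa_1}g$ with $\kappa_1>1+\sigma_1$. The moment below has second derivative $4E(\psi_\Lambda)$ [2], and Gaussian integration gives

$$\iint\Big(\frac{\tau^2}{\sigma_1}+\xi^2\Big)|\psi_\Lambda|^2=\frac{\pi\kappa_1}{2}\big(c_0-2\sqrt2\,\Lambda z+c_2z^2\big),$$

where $c_0=1+1/\sigma_1$ and $c_2=1+\sigma_1-\kappa_1+16\Lambda^2/(3\sqrt3)$. The condition $c_0c_2\le2\Lambda^2$ reads

$$\Lambda\le\Lambda_-:=\left[\frac{\kappa_1-1-\sigma_1}{16/(3\sqrt3)-2\sigma_1/(1+\sigma_1)}\right]^{1/2}. \tag{3}$$

Under (3) the polynomial vanishes at $z=c_0/\big(\sqrt2\Lambda+\sqrt{2\Lambda^2-c_0c_2}\big)$, so $\psi_\Lambda$ collapses no later. This distance is bounded for $0\le\Lambda\le\Lambda_-$.

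### 3.2 The normal pulse alone

Fix $\sigma_0>0$, and consider

$$v_0=\sqrt{\kappa_2}\,g(\tau/\delta,\xi),\qquad 0<\delta\le1,\qquad\sigma_2\le-\sigma_0. \tag{4}$$

The case $\delta=1$ is that of [1]. Define

$$s=\frac{|\sigma_2|}{\delta^2},\qquad a=\frac{\kappa_2}{s},\qquad\Lambda=a\ln(s\delta). \tag{5}$$

We consider sequences of parameters with $s\to\infty$ and $\Lambda$ bounded. Since $s\delta\ge\sqrt{\sigma_0s}$, we have $a=O(1/\ln s)$. Put

$$z_0=\frac1{s\delta},\quad z_1=\frac1{\ln s},\quad\rho_\tau=\sqrt{1+s^2z^2},\quad\rho_\xi=\sqrt{1+\mu^2z^2},\quad b(z)=\frac{\kappa_2}{\rho_\tau\rho_\xi}.$$

For large $s$ we have $z_0<z_1$, and

$$B(z):=\int_0^zb\le a\operatorname{arsinh}(sz),\qquad\int_{z_1}^\infty b\lesssim a\ln\ln s\to0,\qquad\int_0^\infty b\lesssim1. \tag{6}$$

**Lemma 2.** *Let $V$ solve (2b) with $u=0$ and data (4). For large $s$, $V$ is global and $\|V(z)\|_\infty^2\lesssim b(z)$. Uniformly for $z\le z_1$ and all $\tau,\xi$,*

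$$|V|^2=b(z)\Big[\exp\Big(-\frac{\tau^2}{\delta^2\rho_\tau^2}-\frac{\xi^2}{\rho_\xi^2}\Big)+o(1)\Big]. \tag{7}$$

*Proof.* Set $y=\tau/(\delta\rho_\tau)$ and $x=\xi/\rho_\xi$. Write $V=\sqrt b\,e^{i\vartheta}W(z,y,x)$, where

$$2\vartheta=-szy^2+\mu zx^2+\arctan(sz)-\arctan(\mu z).$$

With $A_y=\frac12(-\partial_y^2+y^2-1)$, and $A_x$ defined likewise, substitution gives

$$iW_z+\frac{s}{\rho_\tau^2}A_yW-\frac{\mu}{\rho_\xi^2}A_xW+rb|W|^2W=0,\qquad W(0)=g. \tag{8}$$

Let $\Sigma$ be the space with norm $\|(1+A_x+A_y)f\|_2$. It consists of the $f\in H^2$ with $(x^2+y^2)f\in L^2$, so it is an algebra contained in $L^\infty$. The linear flow of (8) is unitary on $\Sigma$.

Compare $W$ with $W_0=g\,e^{irB(z)g^2}$, which solves (8) without the two linear terms. Since $B$ is bounded and $A_yg=0$, we have $\|W_0\|_\Sigma+\|A_xW_0\|_\Sigma\lesssim1$ and $\|A_yW_0\|_\Sigma\lesssim B$. The residual of $W_0$ in $L^1([0,z_1];\Sigma)$ is therefore at most a constant times

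$$a\int_0^\infty\frac{\operatorname{arsinh}t}{1+t^2}\,dt+z_1\to0.$$

By Gronwall's inequality and continuity, $W-W_0\to0$ in $\Sigma$, uniformly on $[0,z_1]$. Since $|W_0|=g$, this gives (7). For $z\ge z_1$,

$$\|W(z)\|_\Sigma\le\|W(z_1)\|_\Sigma+C\int_{z_1}^zb\|W\|_\Sigma^3.$$

By (6), $W$ remains bounded in $\Sigma$ for all $z$. ∎

### 3.3 The coupled pulses

**Theorem 1.** *Let $s\to\infty$ and $\Lambda\to\Lambda_*\in[0,\infty)$. Suppose $\psi=\psi_{\Lambda_*}$ has finite $L^4$ norm on $[0,T)$, where $T\le\infty$. Then, for large $s$, the solution of (2) with data $u_0$ and (4) exists on $J=[0,z_1+T)$ and has finite $L^4(J)$ norm. Moreover,*

$$\|u\|_{L^4([0,z_1])}+\|u(z_1+\cdot)-\psi\|_{S([0,T))}+\|v-V\|_{S(J)}\to0.$$

*Proof.* Let $\theta=0$ on $[0,z_0]$ and $\theta=\Lambda_*\ln(z/z_0)/\ln(z_1/z_0)$ on $[z_0,z_1]$. Define the continuous function

$$\tilde u=e^{i\theta(z)\Phi}u_0\quad(z\le z_1),\qquad\tilde u=\psi(z-z_1)\quad(z\ge z_1).$$

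We first show that $(\tilde u,V)$ solves (2) with residuals that tend to zero in $L^1_zL^2$.

*Equation (2a).* For $z\ge z_1$ the residual is $2|V|^2\tilde u$, which is small by (6) and Lemma 2. For $z\le z_1$ it is

$$L_1\tilde u+|\tilde u|^2\tilde u+(2|V|^2-\theta'\Phi)\tilde u.$$

The first two terms contribute $O(z_1)$. The $o(1)$ term of (7) contributes $o(1)$, by (6). On $[0,z_0]$ the Gaussian in (7) contributes at most a constant times

$$\int_0^{z_0}b\,(\delta\rho_\tau)^{1/2}dz\le\kappa_2\delta^{1/2}\int_0^{z_0}(sz)^{-1/2}dz=2a.$$

On $[z_0,z_1]$ we have $\rho_\tau\ge\delta\rho_\tau\ge z/z_0$. So this Gaussian differs from $e^{-\xi^2}$ by at most $\tau^2(z_0/z)^2+\mu^2z^2\xi^2$, and

$$0\le\frac az-b\lesssim\frac az\Big(\frac{z_0^2}{z^2}+z^2\Big).$$

Since $u_0$ decays rapidly, both errors contribute $O(a)$. Finally,

$$\int_{z_0}^{z_1}\Big|\frac az-\theta'\Big|\,dz=|\Lambda-a\ln\ln s-\Lambda_*|\to0.$$

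*Equation (2b).* The residual is $2r|\tilde u|^2V$. By the Cauchy–Schwarz inequality in $z$, its norm is at most a constant times

$$\|\tilde u\|_{L^4([0,z_1])}^2\Big(\int_0^\infty b\Big)^{1/2}+\|\psi\|_{L^4([0,T))}^2\Big(\int_{z_1}^\infty b\Big)^{1/2}.$$

This tends to zero, because $\|\tilde u\|_{L^4([0,z_1])}=z_1^{1/4}\|u_0\|_4$.

*Comparison.* Let $D=(u-\tilde u,\,v-V)$. The nonlinear terms at $(u,v)$ and at $(\tilde u,V)$ differ by at most $C(|\tilde u|^2+|V|^2+|D|^2)|D|$. We place the term with $|V|^2$ in $L^1_zL^2$ and the others in $L^{4/3}$. On an interval $I\subset J$ starting at $z'$, (F1) gives

$$\|D\|_{S(I)}\lesssim\|D(z')\|_2+\Big(\|\tilde u\|_{L^4(I)}^2+\int_Ib\Big)\|D\|_{S(I)}+\|D\|_{S(I)}^3+o(1).$$

Divide $J$ into intervals on which the middle term can be absorbed. Their number is bounded independently of $s$. Since $D(0)=0$, continuity and induction over the intervals give $\|D\|_S\to0$ on the part of $J$ where the solution exists.

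Finally, $\|V\|_{L^4}^4\lesssim\|v_0\|_2^2\int b<\infty$. By (F2) the solution exists on all of $J$. ∎

**Theorem 2.**

*(i) For every Schwartz function $u_0$ there is $\Lambda_+$ with the following property. For each $\Lambda_1>\Lambda_+$ there is $s_0$ such that, whenever $s\ge s_0$ and $\Lambda_+\le\Lambda\le\Lambda_1$, the solution of (2) with data $u_0$ and (4) is global, smooth and bounded. Both pulses scatter, and $\|u\|_{L^4([0,\infty))}\le1$.*

*(ii) Let $u_0=\sqrt{\kappa_1}g$ with $\kappa_1>1+\sigma_1$. There is $Z<\infty$ such that the $L^4$ norm and the peak intensity of $u$, taken over the part of $[0,Z]$ where it exists, tend to infinity as $s\to\infty$. This holds uniformly in $0\le\Lambda\le\Lambda_-$.*

*Proof.* (i) By Lemma 1, choose $\Lambda_+$ so that $\|\psi_\Lambda\|_{L^4([0,\infty))}\le\frac12$ for all $\Lambda\ge\Lambda_+$. A sequence of counterexamples with $s\to\infty$ has a subsequence on which $\Lambda$ converges. This contradicts Theorem 1 with $T=\infty$, together with (F2).

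(ii) Let $Z-1$ bound the collapse distances found after (3). Suppose $\|u\|_{L^4}\le C$ along a sequence with $s\to\infty$ and $\Lambda\to\Lambda_*\le\Lambda_-$. By (F2) there is $T<Z-1$ with $C<\|\psi_{\Lambda_*}\|_{L^4([0,T))}<\infty$. This contradicts Theorem 1. The claim on the peak intensity follows from $\|u\|_{L^4}^4\le NZ\sup|u|^2$. ∎

Two special cases are of interest.

*Any fixed normal dispersion.* For any $\sigma_2<0$ and any $u_0$, collapse is arrested by the pulse (4) with $\delta$ small enough and $\kappa_2=\Lambda_+s/\ln(s\delta)$.

*The data of [1].* Take $\delta=1$ and

$$|\sigma_2|=\lambda^{-1}\kappa_2\ln\kappa_2,\qquad\kappa_2\to\infty,$$

with $\lambda>0$ fixed. Then $\Lambda\to\lambda$. For $\lambda>\Lambda_+$ collapse is arrested, with a uniform $L^4$ bound. For $\lambda<\Lambda_-$ the intensity exceeds any given level once $\kappa_2$ is large. In this sense the upper threshold of [1] has order $\kappa_2\ln\kappa_2$, for every $\kappa_1>1+\sigma_1$.

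## 4 Splitting of the anomalous pulse

The lens also determines the shape of the pulse after the arrest.

**Corollary.** *Let $u_0=\sqrt{\kappa_1}g$, and regard $|u(z)|^2/N$ as a probability density. Let $z\to\infty$, then $s\to\infty$ at fixed $\Lambda$, then $\Lambda\to\infty$. The distribution of $k=\xi/(\Lambda z)$ converges weakly to the density*

$$\frac1{4\sqrt\pi}\Big(\frac1{1-2\xi_-^2}+\frac1{2\xi_+^2-1}\Big),\qquad 0<|k|<\sqrt{8/e},$$

*where $\xi_-<1/\sqrt2<\xi_+$ solve $4\xi e^{-\xi^2}=|k|$.*

*Proof.* By Theorem 1, Lemma 1 and (F2), we may replace $u(z)$ by the free evolution of $f=e^{i\Lambda\Phi}u_0$ over the distance $z-z_1$. The $L^2$ error vanishes in the limit. For a free wave, $\xi/z$ is asymptotically distributed as the transverse wavenumber. The characteristic function of that wavenumber, divided by $\Lambda$, is

$$N^{-1}\iint f(\tau,\xi+t/\Lambda)\overline{f(\tau,\xi)}\ \longrightarrow\ \pi^{-1/2}\int e^{it\Phi'(\xi)}e^{-\xi^2}d\xi.$$

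So the limit is the law of $\Phi'(\xi)=-4\xi e^{-\xi^2}$ under the density $\pi^{-1/2}e^{-\xi^2}$. The formula follows from $|\Phi''|=4|1-2\xi^2|e^{-\xi^2}$. ∎

The density increases strictly with $|k|$ and diverges at both ends. Thus the pulse forms two lobes that move apart, with a minimum on the axis.

## 5 The limiting case of vanishing dispersion

Now let $\sigma_2=0$ and $\nu=\mu/r$. Equation (2b) has no $\tau$-derivative, so it conserves the whole function

$$m(\tau)=m_v(\tau)=\int|v(\tau,\xi)|^2d\xi.$$

The Hamiltonian is also conserved:

$$H(u,v)=E(u)+\int h_{|u(\tau,\cdot)|^2}\big(v(\tau,\cdot)\big)\,d\tau,\qquad h_P(f)=\int\Big(\frac\nu2|f'|^2-\frac12|f|^4-2P|f|^2\Big)d\xi.$$

First consider the second pulse alone. The minimum of $h_0$ at $\|f\|_2^2=m$ is $-m^3/(24\nu)$. It is attained by the soliton $\frac{m}{2\sqrt\nu}\operatorname{sech}\frac{m\xi}{2\nu}$. Hence

$$H(0,v)\ge e_0(m):=-\frac1{24\nu}\int m^3d\tau,$$

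with equality when every slice is a soliton.

The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ gives the following bounds, where $P\ge0$ and $\|f\|_2^2=m$ in the first:

$$h_P(f)\ge\frac\nu4\|f'\|_2^2-\frac m\nu\Big(\frac m2+2\|P\|_1\Big)^2, \tag{9}$$

$$\iint_{\tau\in A}|v|^4\le\Big(\int_Am^3\Big)^{1/2}\|v_\xi\|_2,\qquad\iint|u|^2|v|^2\le\Big(2K(u)\iint m^2|u|^2\Big)^{1/2}. \tag{10}$$

Similarly, $\sup_\tau\|u(\tau,\cdot)\|_2^2\le\|u\|_2\|u_\tau\|_2$. By (F3) and (10),

$$H\ge\eta K(u)+e_0-2\iint|u|^2|v|^2\ge\eta K(u)+e_0-2\|m\|_\infty\sqrt{2NK(u)}. \tag{11}$$

For $N<N_c$, an upper bound on $H$ therefore bounds $\|u\|_{H^1}$, and then $\|v_\xi\|_2$ by (9).

### 5.1 Absence of collapse and permanent trapping

**Theorem 3.** *Let $\sigma_2=0$ and $N<N_c$, and let $v_0$ be any Schwartz function. Then the solution is global and smooth, and $\|u\|_{H^1}$ is bounded. If in addition $\Delta:=e_0(m)-H(u_0,v_0)>0$, then for all $z$*

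$$\iint|u|^2|v|^2\ge\frac\Delta2,\qquad\iint m(\tau)^2|u|^2\ge\frac{\eta\Delta}2. \tag{12}$$

*Proof.* Since $H^2$ is an algebra, there is a local solution in every $H^k$, and it continues while its $H^2$ norm is bounded. Suppose it ends at $T<\infty$. By (11), $\|u\|_{H^1}$ is bounded. The Hamiltonian does not control $v_\tau$, so we estimate $v$ slice by slice.

On $I=[z_*,z']\subset[0,T)$, with $|I|\le1$, define

$$[f]_1=\|f\|_{L^4(I)}+\|f\|_{L^4_zL^\infty_\tau L^2_\xi},\qquad y_f(\tau)=\|f(\cdot,\tau,\cdot)\|_{L^\infty_zL^2_\xi\cap L^4_zL^\infty_\xi},\qquad[f]_2=\|y_f\|_{L^2\cap L^\infty}.$$

By Sobolev embedding these are finite for all derivatives of the solution. Also $[u]_1\lesssim|I|^{1/4}$, and Hölder's inequality gives

$$\|f\|_{L^4(I)}\lesssim|I|^{1/8}[f]_2,\qquad\sup_\tau\|f\|_{L^4_zL^2_\xi}\le|I|^{1/4}[f]_2. \tag{13}$$

We need two linear estimates. First, a solution of $if_z+L_1f=F$ satisfies

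$$\|f\|_{L^\infty_zL^2}+[f]_1\lesssim\|f(z_*)\|_2+\|F\|_{L^{4/3}(I)}. \tag{14}$$

For the mixed norm with $F=0$, use unitarity in $\xi$, Minkowski's inequality and the one-dimensional Strichartz estimate in $\tau$. The forced case follows from the dual of (F1) and the Christ–Kiselev lemma [19], since $4/3<4$.

Second, if $if_z+L_2f=F$, the one-dimensional Strichartz estimate gives, at each $\tau$,

$$y_f\lesssim\|f(z_*)\|_{L^2_\xi}+\|F\|_{L^{4/3}_zL^1_\xi}. \tag{15}$$

Every nonlinear term of (2b), or of its derivatives, contains a factor coming from $v$. In (15) we place that factor in $L^4_zL^\infty_\xi$ and the other two in $L^4_zL^2_\xi$.

For $f=v$ this gives $y_v\lesssim m^{1/2}+|I|^{1/2}y_v$. Hence $[v]_2\lesssim1$ if $T-z_*$ is small. Now put

$$Y_k=\sum_{|\gamma|=k}\big(\|\partial^\gamma u\|_{L^\infty_zL^2}+[\partial^\gamma u]_1+[\partial^\gamma v]_2\big).$$

Differentiate (2) and apply (13)–(15). When all derivatives fall on one factor, the other two supply at least $|I|^{1/4}$. Therefore

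$$Y_1\le C(z_*)+C|I|^{1/4}Y_1,\qquad Y_2\le C(z_*)+C|I|^{1/4}Y_2+CY_1^2,$$

where $C$ is independent of $I$. Fix $z_*$ close enough to $T$ to absorb the middle terms, and let $z'\to T$. The $H^2$ norm stays bounded, which is a contradiction.

Finally, (11) gives $2\iint|u|^2|v|^2\ge\Delta+\eta K(u)$. This proves the first bound in (12). The second follows from (10) and $\Delta+\eta K\ge2\sqrt{\eta\Delta K}$. ∎

The bound $N<N_c$ cannot be raised: for $v_0=0$ there are collapsing solutions with $N=N_c$ [17].

By (12), the peak intensities of $u$ and $v$ never fall below $\Delta/(2\|m\|_1)$ and $\Delta/(2N)$ respectively. Since $m$ decays, a fixed part of the energy of $u$ stays in a bounded time window for all $z$.

For the Gaussian data of [1], $N<N_c$ means $\kappa_1<N_c/\pi\approx1.86\sqrt{\sigma_1}$, and

$$\frac{4\Delta}\pi=\kappa_1^2+4\kappa_1\kappa_2+\kappa_2^2-(1+\sigma_1)\kappa_1-\nu\kappa_2-\frac{\pi\kappa_2^3}{6\sqrt3\,\nu}.$$

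The case simulated in [1] is $\kappa_1=\sigma_1=1$, $\kappa_2=2$. There $4\Delta/\pi=11-2\nu-4\pi/(3\sqrt3\,\nu)$, which is positive for $\frac14\le\nu\le5$. For $\nu=1$, the anomalous pulse keeps more than $0.41$ of its initial peak intensity at every distance.

### 5.2 Stable self-trapped states

Let $X$ be the set of pairs with $u\in H^1$, $v,v_\xi\in L^2$ and $m_v\in L^\infty$. Distances are measured in the norm $\|u\|_{H^1}+\|v\|_2+\|v_\xi\|_2$. Fix $N>0$ and a nonzero function $m\ge0$ in $L^1\cap L^\infty$. Put

$$e=\inf\{H(u,v):(u,v)\in X,\ \|u\|_2^2=N,\ m_v=m\text{ a.e.}\},$$

and let $G$ be the set of minimizers.

**Theorem 4.** *If $N\ge N_c$, then $e=-\infty$. If $N<N_c$, then:*

*(i) $G$ is nonempty and $e<e_0(m)$. Each $(U,V)\in G$ gives a weak solution $(e^{i\lambda z}U,\,e^{i\omega(\tau)z}V)$ of (2), with real $\lambda$ and $\omega$, whose intensities do not depend on $z$.*

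*(ii) $G$ is stable. For all $\varepsilon,M>0$ there is $\varepsilon'>0$ such that Schwartz data within $\varepsilon'$ of $G$, with $\|m_{v_0}\|_\infty\le M$, give a global solution that stays within $\varepsilon$ of $G$.*

There is a continuum of constraints, and no compactness for $v$ in $\tau$. We first obtain compactness of $u$ by a concavity argument, and then treat each slice of $v$ separately.

**Lemma 3.** *Let $d\in\{1,2\}$ and $q(f)=\sum_jc_j\|\partial_jf\|_2^2$ with $c_j>0$. Let $P_n$ be real and bounded in $L^d(\mathbb R^d)$, and put*

$$\mathcal E_n(f)=q(f)-\int P_n|f|^2-\tfrac12\|f\|_4^4.$$

*Suppose $f_n\rightharpoonup f\ne0$ in $H^1$ and $\|f_n\|_2^2\to n_0$. Suppose also that $\liminf(\mathcal E_n(g_n)-\mathcal E_n(f_n))\ge0$ for every sequence $g_n$ bounded in $H^1$ with $\|g_n\|_2^2\to n_0$. Then $f_n\to f$ in $H^1$.*

*Proof.* Put $w_n=f_n-f$. By local compactness, $fw_n\to0$ in $L^2$, and also in $L^\infty$ if $d=1$. Let $l_n$ be the quadratic part of $\mathcal E_n$. For fixed $\alpha,\beta\ge0$, the cross terms vanish in the limit:

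$$\mathcal E_n(\sqrt\alpha f+\sqrt\beta w_n)=\alpha l_n(f)+\beta l_n(w_n)-\tfrac12\alpha^2\|f\|_4^4-\tfrac12\beta^2\|w_n\|_4^4+o(1).$$

Suppose $n'=\|f\|_2^2<n_0$. For small $t>0$ take $\alpha=1\pm t/n'$ and $\beta=1\mp t/(n_0-n')$. Both choices give admissible sequences $g_n$. The mean of their two values of $\mathcal E_n$ is at most

$$\mathcal E_n(f_n)-\frac{t^2\|f\|_4^4}{2n'^2}+o(1),$$

which contradicts the hypothesis.

So $w_n\to0$ in $L^2$. Hence $w_n\to0$ in $L^4$, and in $L^\infty$ if $d=1$. Then $\mathcal E_n(f_n)=\mathcal E_n(f)+q(w_n)+o(1)$. The choice $g_n=f$ gives $q(w_n)\to0$. ∎

For a number $m\ge0$ and $0\le P\in L^1(\mathbb R)$, let $\varphi(m,P)\le0$ be the infimum of $h_P$ at $\|f\|_2^2=m$. Let $\mathcal M(m,P)$ be the set of minimizers.

**Lemma 4.** *The function $\varphi$ is Lipschitz in $m$, uniformly for bounded $m$ and $\|P\|_1$. The set $\mathcal M(m,P)$ is nonempty. If $\|f_n\|_2^2\to m$ and $h_P(f_n)\to\varphi(m,P)$, then $\operatorname{dist}_{H^1}(f_n,\mathcal M(m,P))\to0$.*

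*Proof.* By (9), the infimum may be taken over $f=\sqrt m\,\chi$ with $\|\chi\|_2=1$ and $\|\chi'\|_2\le C$. For such $\chi$, $h_P(\sqrt m\chi)$ is uniformly Lipschitz in $m$. This proves the first claim.

The case $m=0$ follows from (9), so let $m>0$. The sequence is bounded in $H^1$. Since $\varphi\le-m^3/(24\nu)<0$, there are points $\xi_n$ with $|f_n(\xi_n)|\ge c>0$. By Lemma 3, a subsequence of $f_n(\cdot+\xi_n)$ converges strongly.

If $P=0$, or if $\xi_n$ has a bounded subsequence, this gives a minimizer and convergence to $\mathcal M$ along a subsequence. Otherwise $\int P|f_n|^2\to0$, so $\varphi(m,P)\ge\varphi(m,0)$. That is false for $P\ne0$, as testing with the soliton shows. The argument applies to every subsequence, so the lemma follows. ∎

*Proof of Theorem 4.* Let $N<N_c$, so that $e$ is finite by (11). The main step is the following claim.

**Claim.** *Let $(u_n,v_n)\in X$ and $m_n=m_{v_n}$. Suppose that*

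$$\|u_n\|_2^2\to N,\qquad m_n\to m\text{ in }L^1,\qquad\sup_n\|m_n\|_\infty<\infty,\qquad H(u_n,v_n)\to e.$$

*Then $G\neq\emptyset$ and $\operatorname{dist}((u_n,v_n),G)\to0$.*

It suffices to prove this along a subsequence. By (9) and (11), the sequence is bounded.

*Step 1: elimination of $v$.* For $u\in H^1$ put $\mathcal M_\tau=\mathcal M(m(\tau),|u(\tau,\cdot)|^2)$ and

$$F(u)=E(u)+\int\varphi\big(m(\tau),|u(\tau,\cdot)|^2\big)\,d\tau.$$

The integrand is a countable infimum of measurable functions. So the map $\tau\mapsto\mathcal M_\tau$ has a measurable graph, and its values are closed and nonempty. Such a map has countably many measurable selections whose values are dense in $\mathcal M_\tau$ for each $\tau$ [20, Theorem III.30].

By (9), any measurable selection $v$ has $\|v(\tau,\cdot)\|_{H^1}^2\lesssim m(\tau)$. Thus $(u,v)\in X$ and $H(u,v)=F(u)$. It follows that $e$ is the infimum of $F$ at energy $N$. By Lemma 4,

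$$H(u,v_n)\ge F(u)-C\|m_n-m\|_1, \tag{16}$$

uniformly for bounded $\|u\|_{H^1}$.

*Step 2: binding.* Let $v$ be the soliton on each slice, so that $H(0,v)=e_0$. In two dimensions there are logarithmic cutoffs $0\le\chi_j\le1$ with $\chi_j\to1$ pointwise and $K(\chi_j)\to0$. For large $j$ we get $K(\chi_j)<2\iint|v|^2\chi_j^2$. The multiple $u$ of $\chi_j$ with energy $N$ then has $H(u,v)<e_0$. Hence $e<e_0$.

*Step 3: compactness of $u_n$.* By (11),

$$2\iint|u_n|^2|v_n|^2\ge e_0-e-o(1).$$

By (10), the region $|\tau|>R$ contributes little when $R$ is large, uniformly in $n$. Hence $\iint_{|\tau|<R}|u_n|^4\ge c>0$. On the rectangles $R_j=(-R,R)\times(j,j+1)$, the Sobolev inequality gives

$$c\lesssim\|u_n\|_{H^1}^2\sup_j\|u_n\|_{L^4(R_j)}^2.$$

So, after translating the pairs in $\xi$, a subsequence has a weak limit $u\ne0$.

Apply Lemma 3 with $P_n=2|v_n|^2$, which is bounded in $L^2$ by (10). Its hypothesis follows from (16), after rescaling $g_n$ to energy $N$. Thus $u_n\to u$ in $H^1$. Then $H(u,v_n)\to e$, and (16) gives $F(u)=e$.

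*Step 4: the slices of $v_n$.* Put

$$\gamma_n(\tau)=h_{|u(\tau,\cdot)|^2}\big(v_n(\tau,\cdot)\big)-\varphi\big(m_n(\tau),|u(\tau,\cdot)|^2\big)\ge0.$$

By Step 3 and Lemma 4, $\int\gamma_n\to0$. Along a subsequence, $\gamma_n\to0$ and $m_n\to m$ almost everywhere. By Lemma 4,

$$D_n(\tau):=\operatorname{dist}_{H^1}(v_n(\tau,\cdot),\mathcal M_\tau)\to0\quad\text{a.e.}$$

By (9), $D_n^2\lesssim m+m_n+\gamma_n$, and the right side converges in $L^1$. Hence $\int D_n^2\to0$.

Patch the countably many selections to obtain a measurable selection $\tilde v_n$ that lies within $D_n(\tau)+e^{-\tau^2}/n$ of $v_n$ on each slice. Then $(u,\tilde v_n)\in G$. Since $G$ is invariant under translations in $\xi$, the claim follows.

*Part (i).* Apply the claim to a minimizing sequence to see that $G\ne\emptyset$. If $(U,V)\in G$, then $U$ minimizes $H(\cdot,V)$ at energy $N$, and $V(\tau,\cdot)\in\mathcal M_\tau$ almost everywhere. The Euler–Lagrange equations are

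$$L_1U+(|U|^2+2|V|^2)U=\lambda U,\qquad L_2V+r(|V|^2+2|U|^2)V=\omega(\tau)V.$$

Testing the second with $V(\tau,\cdot)$ and using (9) shows that $\omega$ is measurable and bounded. We set $\omega=0$ where $m=0$.

*Part (ii).* Suppose data with $\|m_{v_0}\|_\infty\le M$ approach $G$, while the solutions are at distance at least $\varepsilon$ from $G$ at some $z_n$. The solutions are global by Theorem 3. The set $G$ is bounded, so (10) shows that the energies, the profiles $m_{v_0}$ in $L^1$ and the Hamiltonians converge to $N$, $m$ and $e$. All three are conserved. The claim, applied at the distances $z_n$, gives a contradiction.

*The case $N\ge N_c$.* Let $\tau_0$ be a Lebesgue point of $m$ with $m(\tau_0)>0$. Put $u_k=\sqrt{N/N_c}\,k\tilde Q(k(\tau-\tau_0),k\xi)$, so that $E(u_k)\le0$. With $\chi$ a normalized Gaussian, take

$$v_k=\sqrt{m(\tau)\,\varepsilon k}\;\chi(\varepsilon k\xi)\quad(|\tau-\tau_0|<1/k),\qquad v_k=\sqrt{m(\tau)}\,\chi(\xi)\quad\text{elsewhere}.$$

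Each inner slice contributes at most $m(\tau)(C\varepsilon^2-c\varepsilon)k^2$. The outer slices contribute at most a constant in total. For small fixed $\varepsilon$, this gives $H(u_k,v_k)\le C-c'k\to-\infty$. ∎

## 6 Conclusions

A strong, rapidly dispersing Gaussian pulse imprints the phase $2\Lambda e^{-\xi^2}$ on its partner, with $\Lambda$ given by (5). For large $\Lambda$ this arrests the collapse of a pulse of any energy and splits a Gaussian pulse into two lobes. For pulses of equal duration, the upper edge of the region of uniform arrest has order $\kappa_2\ln\kappa_2$.

These results are asymptotic, with logarithmic convergence. They do not cover the moderate parameters plotted in [1], nor the lower threshold found there. Theorem 2(ii) proves unbounded growth as $s\to\infty$, not a singularity at a fixed value of $s$. The proof uses the size of $\sigma_2$ but not its sign, so near the upper edge the arrest is due to rapid dispersion.

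The results for $\sigma_2=0$ are not asymptotic. Below the Townes energy of the first pulse there is no collapse, however strong the second pulse is. The configuration simulated in [1] is trapped for all distances when $\frac14\le\mu/r\le5$. For every nonzero bounded integrable profile $m(\tau)$, ground states exist exactly when $N<N_c$, and they form a stable set. Their uniqueness up to symmetries is not addressed.

## Appendix

In [1] the group velocities were taken equal, and the arrest was expected to survive a small mismatch. Theorems 1 and 2 hold for any fixed mismatch, with the same $\Lambda_\pm$.

Add $icv_\tau$ to (2b). Then $V$ is replaced by $V(z,\tau-cz,\xi)$. This changes neither (F1) nor $\|V\|_\infty$. In the proof of Theorem 1, the bound on $[0,z_0]$ does not depend on the centre of the Gaussian. On $[z_0,z_1]$,

$$\frac{(\tau-cz)^2}{\delta^2\rho_\tau^2}\le2\tau^2\frac{z_0^2}{z^2}+2c^2z_0^2,$$

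so the residual gains only a term $O(c^2z_0^2)$, which tends to zero.
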